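\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\RR{{\mathbb R}}
\def\cB{{\mathcal B}} \def\cC{{\mathcal C}}
\def\cF{{\mathcal F}} \def\cM{{\mathcal M}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemm}[theor]{Lemma}
\newtheorem{coro}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{defi}[theor]{Definition}
\newenvironment{demo}[1][Proof]{\smallskip\noindent{\bf #1: }}{\hfill$\Box$\medskip}

\title{SRB Measures for Foliated Hyperbolic Flows without Pesin Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a flow tangent to a foliation of a compact manifold and uniformly
hyperbolic in the leaves. Bonatti, G\'omez-Mont and Mart\'{\i}nez proved that
an ergodic u-Gibbs state with negative normal Lyapunov exponents is an SRB
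measure. They also proved that if all ergodic u-Gibbs states are of this kind,
then there are finitely many and their basins cover almost all the manifold.
We give an elementary proof of both statements. It uses no nonuniform stable
manifolds and quotes no absolute continuity theorem. A shadowing argument and
one count of dynamical balls take their place. We also obtain, from a variance
estimate, a short proof that the time averages of almost every point of every
unstable leaf accumulate only on u-Gibbs states.
\end{abstract}

\section{Introduction}

\subsection{Foliated hyperbolicity and Pesin theory}

The geodesic flow along a foliation with negatively curved leaves is uniformly
hyperbolic in each leaf, while its behavior across the leaves is dictated by
the holonomy. Bonatti, G\'omez-Mont and Mart\'{\i}nez \cite{BGM} introduced
\emph{foliated hyperbolicity} to describe this situation. Their main theorem
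says that if the holonomy contracts on average, then the flow has the same
statistical description as the partially hyperbolic systems with mostly
contracting center of Bonatti and Viana \cite{BV}.

The proof in \cite{BGM} rests on Pesin's stable manifold theorem, on the
absolute continuity of the resulting measurable lamination \cite{Pesin}, on the
theorem of Pugh and Shub on ergodic attractors \cite{PuSh}, and on the
finiteness argument of \cite{BV}. The later work of Alvarez and Yang \cite{AY}
on transversely conformal foliations also uses Pesin theory and follows
\cite{BV}. Under a domination hypothesis, which is not available here, much
more is known: see \cite{Dolgopyat} for mixing properties and \cite{CaoMi} for
a recent theorem on finiteness and covering by basins.

The purpose of this note is to prove the theorem directly. Apart from basic
measure theory and functional analysis, we use only Birkhoff's theorem and the
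uniform stable manifold theorem. The latter is already needed to define u-Gibbs
states.

\subsection{The statistics of typical orbits}

The definitions are recalled in Section~\ref{s.def}. For a point $p$, let
$\nu_{T,p}$ be the normalized time measure on the orbit segment
$X_{[0,T]}(p)$. The \emph{basin} $\cB(\mu)$ of an invariant probability $\mu$
is the set of $p$ such that $\nu_{T,p}\to\mu$ as $T\to+\infty$. As in
\cite{BGM}, we call $\mu$ an \emph{SRB measure} if $\cB(\mu)$ has positive
Lebesgue measure.

The two statements below are Theorems 1 and 2 of \cite{BGM}. The second is the
main one. We use the first to produce u-Gibbs states.

\begin{theo}\label{t.gibbs}
Let $X$ be an $\cF$-hyperbolic vector field, uniformly $C^2$ in the plaques, on
a compact lamination $(M,\cF)$. There is a Borel set $E$, of full Lebesgue
measure in each unstable leaf and in each center unstable leaf, such that for
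$p\in E$ all the limit points of $\nu_{T,p}$ as $T\to+\infty$ are u-Gibbs
states.
\end{theo}

\begin{theo}\label{t.main}
Let $\cF$ be a smooth foliation of a compact manifold $M$, and let $X$ be an
$\cF$-hyperbolic vector field of class $C^2$ on $M$.

1) Every ergodic u-Gibbs state whose normal Lyapunov exponents are all negative
is an SRB measure.

2) Suppose that the normal Lyapunov exponents of all ergodic u-Gibbs states are
negative. Then the ergodic u-Gibbs states are finite in number, all of them are
SRB measures, and Lebesgue almost every point of $M$ lies in one of their
basins.
\end{theo}

\subsection{The method and its sources}

The proof of Theorem~\ref{t.main} has two ingredients. The first is that an
orbit along which the holonomy contracts is followed, at an exponential rate,
by an orbit starting in each nearby unstable leaf
(Proposition~\ref{p.shadow}). We need only the existence of this orbit, and not
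its uniqueness or its regularity with respect to the leaf. The second is that
the points which follow a set $A$ in this way have measure at least
proportional to that of $A$ (Proposition~\ref{p.count}). This one estimate does
the work of three tools in the usual proof: the absolute continuity of Pesin's
lamination, the absolute continuity of the invariant foliations inside the
leaves, and the density point argument. Finiteness and the covering property
then come together from the compactness of $M$.

The techniques have classical antecedents. The successive corrections in
Proposition~\ref{p.shadow} are modelled on Bowen's proof of the shadowing lemma
\cite{Bowen}. Testing contraction on a high iterate is usual for mostly
contracting systems \cite{BV,Dolgopyat}. Proposition~\ref{p.count} contains a
weak form of absolute continuity. Its proof combines the volume estimates of
Bowen and Ruelle \cite{BR} with the idea, common to the classical proofs of
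absolute continuity, of comparing balls on two transversals after iteration.
Lemma~\ref{l.holder} is Anosov's H\"older estimate, proved as in
\cite[Chapter 6]{BS}, and Corollary~\ref{c.ergodic} uses Hopf's argument.

The notion of u-Gibbs state is due to Pesin and Sinai \cite{PeSi}. In
\cite{BGM}, Theorem~\ref{t.gibbs} is obtained by adapting the large deviation
argument of \cite[Theorem 11.16]{BDV}. We use instead a law of large numbers
for weakly correlated variables, as Chaika and Eskin \cite{CE} and Kleinbock,
Shi and Weiss \cite{KSW} do for Teichm\"uller and homogeneous flows.

Sections~\ref{s.def} and~\ref{s.gibbs} concern laminations and contain the
proof of Theorem~\ref{t.gibbs}. From Section~\ref{s.shadow} on, $\cF$ is a
smooth foliation. The two ingredients are established in
Sections~\ref{s.shadow} and~\ref{s.count}, and Theorem~\ref{t.main} is deduced
in Section~\ref{s.srb}.

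\section{Laminated hyperbolicity and u-Gibbs states}\label{s.def}

The letter $C$ denotes positive constants which may change from line to line,
and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

\subsection{The invariant laminations}

Let $(M,\cF)$ be a compact metrizable lamination with a Riemannian metric on
the leaves, and let $d_\cF$ be the distance in the leaves. Let $X$ be a nowhere
vanishing vector field tangent to $\cF$, with flow $X_t$. We assume that $X$ is
\emph{uniformly $C^2$ in the plaques}: it is $C^2$ on each plaque, and depends
continuously on the plaque in the $C^2$ topology. This is the regularity under
which u-Gibbs states are defined in \cite[Section 3]{BGM}.

\begin{defi}
The field $X$ is \emph{$\cF$-hyperbolic} if there are $\lambda>1$ and an
invariant splitting $T\cF=E^s\oplus\RR X\oplus E^u$ such that
$$\|DX_t|_{E^s}\|\le C\lambda^{-t}\quad\mbox{and}\quad
\|DX_{-t}|_{E^u}\|\le C\lambda^{-t}\qquad\mbox{for all }t\ge0.$$
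\end{defi}

Such a splitting is automatically continuous. Put $E^{cs}=E^s\oplus\RR X$ and
$E^{cu}=E^u\oplus\RR X$. The Hadamard--Perron theorem
(\cite[Theorem 6.2.8]{KH}, \cite{Shub}), applied in the leaves along each
orbit, gives the following. The bundles $E^s$ and $E^u$ are tangent to
flow-invariant laminations by $C^2$ leaves $W^s(x)$ and $W^u(x)$, whose plaques
vary continuously in the $C^2$ topology. For $t\ge0$, lengths in stable leaves
are multiplied by at most $C\lambda^{-t}$ under $X_t$, and lengths in unstable
leaves are multiplied by at most $C\lambda^{-t}$ under $X_{-t}$.

The \emph{center unstable leaf} $W^{cu}(x)=\bigcup_tX_t(W^u(x))$ is tangent to
$E^{cu}$. We write $d^u$ and $d^{cu}$ for the distances in these leaves, $m^u$
for the volume in unstable leaves, and $W^u(x,s)$ for the closed ball of radius
$s$ about $x$ in $W^u(x)$.

\subsection{The conditional measures}

Let $J_t(x)=|\det DX_t|_{E^u(x)}|$. The function $\log J_1$ is uniformly
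Lipschitz along unstable leaves, and these are contracted exponentially in the
past. Hence, for $y\in W^u(x)$, the limit
$$\psi(x,y)=\lim_{t\to+\infty}\frac{J_{-t}(y)}{J_{-t}(x)}>0$$
exists, uniformly when $d^u(x,y)$ is bounded. For a bounded domain $P$ of an
unstable leaf, let $\cM_P$ be the probability on $P$ proportional to
$\psi(x,\cdot)\,m^u$. It depends neither on $x\in P$ nor on the metric. By the
chain rule, $\psi(X_tx,X_ty)=\psi(x,y)J_t(x)/J_t(y)$, and therefore
\begin{equation}\label{e.equiv}
(X_t)_*\cM_P=\cM_{X_t(P)}.
\end{equation}

A \emph{box} is a chart $U\simeq V\times\Sigma$ of the unstable lamination,
with $V$ an open ball, which is relatively compact in a larger chart. Its
plaques are $P_\sigma=V\times\{\sigma\}$. The measure $\cM_{P_\sigma}$ depends
continuously on $\sigma$.

\begin{defi}
An invariant probability $\mu$ is a \emph{u-Gibbs state} if for each box $U$
there is a measure $\hat\mu$ on $\Sigma$ with
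\begin{equation}\label{e.gibbs}
\mu|_U=\int_\Sigma\cM_{P_\sigma}\,d\hat\mu(\sigma).
\end{equation}
\end{defi}

\section{Time averages along unstable leaves}\label{s.gibbs}

\subsection{Test functions}

For a continuous function $h$ on a box, put
$\bar h(\sigma)=\int h\,d\cM_{P_\sigma}$. A \emph{test function} is a
continuous function $\varphi$ with compact support in some box, which is
uniformly Lipschitz along the plaques and satisfies $\bar\varphi\equiv0$. We
extend it by zero to $M$.

\begin{lemm}\label{l.test}
An invariant probability $\mu$ is a u-Gibbs state if and only if
$\int\varphi\,d\mu=0$ for every test function $\varphi$.
\end{lemm}

\begin{demo}
The condition is clearly necessary. For the converse, fix a box $U$ and a
nonzero smooth function $\chi\ge0$ with compact support in $V$. Put
$w=\chi/\bar\chi$, so that $\bar w\equiv1$. If $h\in C_c(U)$ is uniformly
Lipschitz along the plaques, then $h-\bar hw$ is a test function. Thus
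$\int h\,d\mu=\int\bar h\,d\hat\mu$, where $\hat\mu$ is the projection of
$w\mu|_U$ to $\Sigma$. These functions $h$ are dense in $C_c(U)$, so
\eqref{e.gibbs} holds.
\end{demo}

\subsection{A law of large numbers}

\begin{demo}[Proof of Theorem~\ref{t.gibbs}]
Let $E$ be the set of points $p$ such that
$S_T\varphi(p):=\int\varphi\,d\nu_{T,p}$ tends to $0$ for every test function
$\varphi$. This set is invariant, and Lemma~\ref{l.test} shows that its points
have the required property. Since $C(M)$ is separable, countably many test
functions suffice to define $E$.

Fix a test function $\varphi$, supported in a box $U$, and a compact disc $D$
with smooth boundary in an unstable leaf. We claim that
\begin{equation}\label{e.corr}
\Big|\int(\varphi\circ X_s)(\varphi\circ X_t)\,d\cM_D\Big|
\le C\lambda^{-(t-s)}\qquad\mbox{for }0\le s\le t.
\end{equation}
The integrand vanishes outside the sets $X_{-t}(P)$, where $P$ is a plaque of
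$U$. These sets are disjoint and have diameter at most $C\lambda^{-t}$. Those
that meet $D$ without being contained in it lie within $C\lambda^{-t}$ of
$\partial D$, so together they contribute at most $C\lambda^{-t}$. On each of
those contained in $D$, the function $\varphi\circ X_t$ has zero integral by
\eqref{e.equiv}, while $\varphi\circ X_s$ is constant up to
$C\lambda^{-(t-s)}$. This proves \eqref{e.corr}.

Integrating in $s$ and $t$ gives $\int(S_T\varphi)^2d\cM_D\le C/T$. Hence
$\sum_n(S_{n^2}\varphi)^2$ is finite almost everywhere on $D$. Since
$|S_T\varphi-S_{n^2}\varphi|\le C/n$ for $n^2\le T\le(n+1)^2$, we get
$S_T\varphi\to0$ almost everywhere on $D$. So $E$ has full measure in every
unstable leaf. Being invariant, it has full measure in every center unstable
leaf by Fubini's theorem.
\end{demo}

\begin{coro}\label{c.ergodic}
For each $p\in E$, the limit set $\omega(p)$ carries an ergodic u-Gibbs state.
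\end{coro}

\begin{demo}
The u-Gibbs states carried by $\omega(p)$ form a convex set. It is nonempty by
Theorem~\ref{t.gibbs} and compact by Lemma~\ref{l.test}, so it has an extreme
point $\mu$. For $h\in C(M)$, the function
$$h^-(x)=\limsup_{T\to+\infty}\frac1T\int_0^Th(X_{-t}x)\,dt$$
is invariant and constant on unstable leaves. Therefore the restrictions of
$\mu$ to $\{h^->a\}$ and to $\{h^-\le a\}$ are invariant and satisfy
\eqref{e.gibbs}. By extremality, one of them is zero. Thus every $h^-$ is
constant $\mu$-almost everywhere, and $\mu$ is ergodic.
\end{demo}

\section{Normal Lyapunov exponents and shadowing}\label{s.shadow}

From now on $M$, $\cF$ and $X$ are as in Theorem~\ref{t.main}. We may assume
that $M$ is connected. We embed it smoothly in a Euclidean space, use the
induced metric, and write $|x-y|$ for the Euclidean distance. Let $u=\dim E^u$.
(If $u=0$, discs are points and carry the counting measure.)

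The linear holonomy along $X_{[0,t]}(x)$ is the map $H_t(x)$ induced by
$DX_t(x)$ on $TM/T\cF$. An ergodic probability $\mu$ has \emph{negative normal
Lyapunov exponents} when $\lim_{t\to+\infty}\frac1t\log\|H_t(x)\|<0$ for
$\mu$-almost every $x$.

\subsection{Admissible balls}

Let $\cC\subset T\cF$ be the cone field of vectors
$v^u+v^{cs}\in E^u\oplus E^{cs}$ with $\|v^{cs}\|\le\gamma\|v^u\|$. We take
$\gamma>0$ so small that these vectors make an angle less than $\pi/4$ with
$E^u$. After multiplying $X$ by a large constant, we may assume that the
derivative of $f=X_1$ maps $\cC$ into itself and at least doubles the length of
its vectors.

An \emph{admissible manifold} is a connected $u$-dimensional $C^1$ manifold
$D$, injectively immersed in a leaf of $\cF$ and tangent to $\cC$. We denote by
$d_D$, $m_D$ and $D(x,s)$ its intrinsic distance, volume and closed balls. If
$D$ is admissible then so is $fD$, and $f^{-1}\colon fD\to D$ contracts
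distances by a factor of at least $2$.

Unstable leaves are admissible. To pass to the Lebesgue measure of $M$ we need
one more family. In a foliated chart around a point $p$, consider the affine
$u$-planes parallel to $E^u(p)$. They lie in plaques, and near $p$ they are
tangent to $\cC$. So $M$ is covered by finitely many open sets $Q_j$, each
relatively compact in a chart fibered by parallel admissible discs. We call
these discs \emph{flat}.

Fix $R>0$ so small that the ball of radius $3R$ about any point of $Q_j$ in its
flat disc is compact, and that the following holds. If $D$ is admissible and
$D(x,2R)$ is compact, then
\begin{equation}\label{e.graph}
d_D(x,y)\le2|x-y|\ \mbox{ for }y\in D(x,R),\qquad
m_D(D(x,s))\asymp s^u\ \mbox{ for }s\le R.
\end{equation}
To see that this is possible, note that for small $R$ the tangent spaces along
$D(x,2R)$ make an angle less than $\pi/3$ with $E^u(x)$. Lifting radial
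segments, we find a $2$-Lipschitz inverse branch of the orthogonal projection
of $D$ to $x+E^u(x)$. It is defined on the ball of radius $R$ and its image
contains $D(x,R)$, which gives \eqref{e.graph}. Finally, put
$$r=\frac R{8\max\|Df\|}.$$

\begin{defi}
An \emph{admissible ball} is a ball $\Delta=D(y,s)$ of an admissible manifold,
such that $s\le r$ and $D(y,3R)$ is compact.
\end{defi}

Since $f$ expands admissible manifolds, \eqref{e.graph} applies in $f^nD$ at
every point of $f^n\Delta$, for every $n\ge0$.

\subsection{Shadowing inside a leaf}

\begin{defi}
Let $0<\theta<1$. We say that $y$ \emph{$\theta$-shadows} $x$ if there is
$\tau\in[-1,1]$ such that, for all $n\ge0$,
$$|f^ny-f^nx|\le r\quad\mbox{and}\quad|f^ny-f^nX_\tau x|\le\theta^n.$$
A set $Z$ is \emph{saturated} if $x\in Z\Leftrightarrow y\in Z$ whenever $y$
$\theta$-shadows $x$ for some $\theta$.
\end{defi}

For fixed $\theta$, shadowing is a closed relation on $M\times M$. A point and
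its shadow have the same asymptotic time averages. Hence basins, unions of
basins and their complements are saturated.

\begin{lemm}\label{l.leaf}
There is $\rho\in(0,r/2]$ with the following property. If $D(y,r)$ is an
admissible ball and $d_\cF(x,y)\le\rho$, then some point of $D(y,r)$
$\lambda^{-1}$-shadows $x$.
\end{lemm}

\begin{demo}
Flowing the local stable manifold of $x$ for a short time gives a disc of
uniform size tangent to $E^{cs}$. In the leaf, this disc and $D(y,r)$ have
complementary dimensions and are uniformly transverse. For small $\rho$ they
therefore meet at a point $z\in W^s(X_\tau x)$, where $|\tau|$ and the stable
distance from $z$ to $X_\tau x$ are at most $C\rho$. Then
$|f^nz-f^nX_\tau x|\le C\rho\lambda^{-n}$ and $|f^nX_\tau x-f^nx|\le C\rho$.
It remains to take $\rho$ small.
\end{demo}

\subsection{Shadowing across the leaves}

The next proposition is the only place where the Lyapunov exponents are used.

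\begin{prop}\label{p.shadow}
Let $\mu$ be an ergodic probability with negative normal Lyapunov exponents.
There are $\theta<1$, $\eta>0$ and a Borel set $G$ with $\mu(G)>0$ such that,
whenever $x\in G$ and $|x-y|\le\eta$, some point of $W^u(y,\rho)$
$\theta$-shadows $x$.
\end{prop}

\begin{demo}
In this proof, constants may depend on $\mu$.

\emph{Step 1: choice of $G$.} Let $\Phi_n(x)$ be the map induced by $Df^n(x)$
on $TM/E^{cu}$, with the quotient norm. This cocycle is block triangular. It
contracts the invariant subbundle $T\cF/E^{cu}\simeq E^s$ uniformly, and it
acts as $H_n$ on the quotient by that subbundle. Multiplying out the blocks
gives
$$\|\Phi_n(x)\|\le C\Big(\lambda^{-n}
+\sum_{k=0}^n\lambda^{k-n}\|H_k(x)\|\Big).$$
So $\limsup\frac1n\log\|\Phi_n\|<0$ almost everywhere. The functions
$\frac1n\log\|\Phi_n\|$ are uniformly bounded above, so by Fatou's lemma there
is $N$ with $\int\log\|\Phi_N\|\,d\mu<0$. Put $g=f^N$ and
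$a=\|\Phi_N\|+\varepsilon$, with $\varepsilon>0$ so small that
$\int\log a\,d\mu<0$. By Birkhoff's theorem for $g$, the averages of $\log a$
have a negative limit on a set of positive measure. Hence there are $\kappa<1$,
$L\ge1$ and a Borel set $G$ with $\mu(G)>0$ such that
\begin{equation}\label{e.product}
\prod_{j=0}^{k-1}a(g^jx)\le L\kappa^k\qquad\mbox{for }x\in G,\ k\ge0.
\end{equation}

\emph{Step 2: one correction.} We claim that there is $\eta_0>0$ such that, for
any $x,y\in M$ with $|x-y|\le\eta_0$, some $y'\in W^{cu}(y)$ satisfies
\begin{equation}\label{e.step}
|gx-y'|\le a(x)\,|x-y|\quad\mbox{and}\quad d^{cu}(gy,y')\le C|x-y|.
\end{equation}
Let $v$ be the orthogonal projection of $y-x$ to $T_xM$. Write $Dg(x)v=e+w$,
with $e\in E^{cu}(gx)$ and $w$ orthogonal to $E^{cu}(gx)$. Then
$|e|\le C|x-y|$, $|w|\le\|\Phi_N(x)\|\,|x-y|$, and
$$gy=gx+e+w+o(|x-y|).$$
The bundle $E^{cu}$ is uniformly continuous, so the center unstable leaf of
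$gy$ contains a point $y'=gy-e+o(|x-y|)$ with $d^{cu}(gy,y')\le C|x-y|$. Thus
$y'-gx=w+o(|x-y|)$. All the error terms are uniform in $x$ and $y$, and the
claim follows.

\emph{Step 3: iteration.} Let $x\in G$ and $\delta:=|x-y|\le\eta_0/L$. Put
$y_0=y$, and obtain $y_{k+1}$ by applying Step 2 to the pair $(g^kx,y_k)$. By
\eqref{e.product} and \eqref{e.step}, this can be continued indefinitely, with
$$|g^kx-y_k|\le L\kappa^k\delta\quad\mbox{and}\quad
d^{cu}(gy_k,y_{k+1})\le C\kappa^k\delta.$$
The maps $X_{-t}$, $t\ge0$, are uniformly Lipschitz on $W^{cu}(y)$. Therefore
$$d^{cu}(g^{k-j}y_j,\,g^{k-j-1}y_{j+1})\le C\kappa^j\delta
\qquad\mbox{for }j\ge k\ge0.$$
Taking $k=0$, we see that $g^{-j}y_j$ converges in $W^{cu}(y)$ to a point $z$.
Summing over $j\ge k$ gives $d^{cu}(y_k,g^kz)\le C\kappa^k\delta$. With
$\theta=\kappa^{1/N}$, it follows that
$$d^{cu}(y,z)\le C\delta\quad\mbox{and}\quad
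|f^nz-f^nx|\le C\theta^n\delta\quad\mbox{for all }n\ge0.$$
For small $\delta$ there is $\tau$, with $|\tau|\le C\delta$, such that
$z'=X_\tau z$ lies in $W^u(y,C\delta)$. Then
$|f^nz'-f^nX_\tau x|\le C\theta^n\delta$ and $|f^nz'-f^nx|\le C\delta$. If
$\eta$ is small enough and $\delta\le\eta$, the point $z'$ is the required
shadow.
\end{demo}

\section{The volume of the set of shadows}\label{s.count}

\subsection{Jacobians along nearby orbits}

\begin{lemm}\label{l.holder}
The bundle $E^u$, and hence the function $\log J_1$, is H\"older continuous on
$M$.
\end{lemm}

\begin{demo}
Let $\Pi_x$ be the orthogonal projection of the ambient space onto $T_x\cF$,
and put $F_n(x)=Df^{-n}(x)\Pi_x$. The matrix $F_1$ is a Lipschitz function of
$x$, and $F_n(x)=F_1(f^{1-n}x)\cdots F_1(x)$. So there is $b>1$ with
$\|F_n(x)-F_n(y)\|\le b^n|x-y|$ for all $n\ge1$.

Take a unit vector $v\in E^u(x)$ and write $\Pi_yv=v^u+v^{cs}$ at the point
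$y$. The maps $Df^n|_{E^{cs}}$, $n\ge0$, are uniformly bounded. Hence
$$\|v^{cs}\|\le C\|Df^{-n}v^{cs}\|
\le C\big(\|F_n(y)v\|+\|Df^{-n}v^u\|\big)
\le C\big(b^n|x-y|+\lambda^{-n}\big).$$
Also $\|v-\Pi_yv\|\le C|x-y|$. Choose $n$ with $(b\lambda)^{-n}\asymp|x-y|$.
Then the distance from $v$ to $E^u(y)$ is at most $C|x-y|^\alpha$, where
$\alpha=\log\lambda/\log(b\lambda)$.
\end{demo}

For an admissible manifold $D$, define the \emph{dynamical ball}
$$D_n(x,s)=\{y\in D:\ d_{f^nD}(f^nx,f^ny)\le s\}.$$

\begin{lemm}\label{l.dist}
The following estimates are uniform in $n\ge0$.

1) If $y$ $\theta$-shadows $x$, then $J_n(y)\asymp J_n(x)$, with a constant
depending only on $\theta$.

2) If $D$ is admissible and $S\subset D_n(x,R)$ is a Borel set, then
$$m_D(S)\asymp m_{f^nD}(f^nS)/J_n(x).$$
\end{lemm}

\begin{demo}
1) By Lemma~\ref{l.holder},
$|\log J_n(y)-\log J_n(X_\tau x)|\le C\sum_k\theta^{\alpha k}$. Moreover,
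$J_n(X_\tau x)/J_n(x)=J_\tau(f^nx)/J_\tau(x)\asymp1$.

2) For $y\in D_n(x,R)$ and $0\le k\le n$ we have $|f^kx-f^ky|\le2^{k-n}R$, so
$J_n(y)\asymp J_n(x)$ by Lemma~\ref{l.holder}. The projection $T\cF\to E^u$
along $E^{cs}$ commutes with $Df$, and its determinant on $u$-planes contained
in $\cC$ is bounded away from $0$ and $\infty$. So the Jacobian of $f^n|_D$ at
$y$ is comparable to $J_n(y)$. Now change variables.
\end{demo}

\subsection{Counting dynamical balls}

\begin{prop}\label{p.count}
For each $\theta<1$ there is $c_\theta>0$ with the following property. Let $Z$
be a saturated Borel set, and let $\Delta\subset D$ and $\Delta'\subset D'$ be
admissible balls. Let $A\subset Z\cap\Delta$ be a Borel set, each point of
which is $\theta$-shadowed by a point of $\Delta'$. Then:

1) $m_{D'}(Z\cap\Delta')\ge c_\theta\,m_D(A)$.

2) Suppose that $D'$ is an unstable leaf, and that $B$ is an invariant Borel
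set with $m^u(B\cap W^u(y,r))\ge\beta>0$ for all $y\in M$. Then
$$m_{D'}(B\cap Z\cap\Delta')\ge c_\theta\,\beta\,m_D(A).$$
\end{prop}

\begin{demo}
We treat both items at once. In item 1, put $B=M$ and let $\beta=C^{-1}r^u$ be
the lower bound given by \eqref{e.graph}. In both cases, Lemma~\ref{l.dist}
yields
\begin{equation}\label{e.lower}
m_{D'}(B\cap D'_n(y,r))\ge C^{-1}\beta/J_n(y)
\qquad\mbox{for }y\in\Delta',\ n\ge0.
\end{equation}
Let $K\subset A$ be compact, and let $K'$ be the set of points of $\Delta'$
which $\theta$-shadow a point of $K$. Then $K'$ is compact and contained in
$Z$. Fix $n$, and choose a maximal family $x_1,\dots,x_\ell$ in $K$ such that
$$\max_{0\le k\le n}|f^kx_i-f^kx_j|>4r\qquad\mbox{for }i\ne j.$$
For each $i$, choose $y_i\in K'$ which $\theta$-shadows $x_i$.

\emph{The balls $D_n(x_i,R)$ cover $K$.} Given $x\in K$, maximality provides
$i$ such that $|f^kx-f^kx_i|\le4r$ for $0\le k\le n$. Put
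$d_k=d_{f^kD}(f^kx,f^kx_i)$. We have $d_0\le2r\le R$. If $k<n$ and $d_k\le R$,
then $d_k\le8r$ by \eqref{e.graph}, and so $d_{k+1}\le8r\max\|Df\|=R$. By
induction, $d_n\le R$.

\emph{The balls $D'_n(y_i,r)$ are disjoint.} For $i\ne j$ there is $k\le n$
with $|f^ky_i-f^ky_j|>4r-2r=2r$. Since $f$ expands admissible manifolds, the
distance from $f^ny_i$ to $f^ny_j$ in $f^nD'$ also exceeds $2r$.

These disjoint balls lie in $V_n=\{y\in D':d_{D'}(y,K')\le2^{-n}r\}$. Using
\eqref{e.graph}, Lemma~\ref{l.dist} and \eqref{e.lower}, we obtain
$$m_D(K)\le\sum_i\frac C{J_n(x_i)}\le\sum_i\frac C{J_n(y_i)}
\le\frac C\beta\,m_{D'}(B\cap V_n),$$
where $C$ depends only on $\theta$. The sets $V_n$ have finite volume and
decrease to $K'\subset Z\cap\Delta'$. Let $n\to\infty$, and then take the
supremum over $K$.
\end{demo}

\section{SRB measures}\label{s.srb}

We first show that a basin occupies a definite part of every unstable ball
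centered in a suitable open set.

\begin{prop}\label{p.open}
Let $\mu$ be an ergodic u-Gibbs state with negative normal Lyapunov exponents.
There are an open set $U_\mu$ with $\mu(U_\mu)>0$ and a constant $c_\mu>0$ such
that
$$m^u\big(\cB(\mu)\cap W^u(y,\rho)\big)\ge c_\mu
\qquad\mbox{for all }y\in U_\mu.$$
\end{prop}

\begin{demo}
Let $\theta$, $\eta$ and $G$ be given by Proposition~\ref{p.shadow}. The set
$G\cap\cB(\mu)\cap\supp\mu$ has positive $\mu$-measure. By \eqref{e.gibbs}, it
has positive volume in some unstable leaf. Hence there is a ball
$\Delta=W^u(x_0,s)$, with $x_0\in\supp\mu$ and $s\le\min(r,\eta/2)$, such that
$A=G\cap\cB(\mu)\cap\Delta$ has positive volume. Put
$U_\mu=\{y\in M:|y-x_0|<\eta/2\}$.

If $y\in U_\mu$, each point of $A$ is within $\eta$ of $y$, and so it is
$\theta$-shadowed by a point of $\Delta'=W^u(y,\rho)$. Item 1 of
Proposition~\ref{p.count}, with $Z=\cB(\mu)$, gives the result with
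$c_\mu=c_\theta\,m^u(A)$.
\end{demo}

\begin{demo}[Proof of Theorem~\ref{t.main}]
1) Choose $j$ such that $U_\mu\cap Q_j\ne\emptyset$. For $y$ in this open set,
let $\Delta'$ be the ball of radius $r$ about $y$ in its flat disc. By
Lemma~\ref{l.leaf}, each point of $\cB(\mu)\cap W^u(y,\rho)$ is
$\lambda^{-1}$-shadowed by a point of $\Delta'$. By Proposition~\ref{p.open}
and item 1 of Proposition~\ref{p.count}, the basin has positive volume in
$\Delta'$. It therefore has positive volume in each member of a nonempty open
set of parallel flat discs. By Fubini's theorem, $\cB(\mu)$ has positive
Lebesgue measure in $M$.

\smallskip
2) Let $y\in M$. By Theorem~\ref{t.gibbs} there is $p\in E\cap W^u(y)$ with
$d^u(y,p)<r/2$. By Corollary~\ref{c.ergodic}, $\omega(p)$ carries an ergodic
u-Gibbs state $\mu$. Since $U_\mu$ is open and $\mu(U_\mu)>0$, the orbit of $p$
visits $U_\mu$ at arbitrarily large times. Fix such a time $t$, so large that
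$X_{-t}$ does not increase unstable distances.

Unstable plaques vary continuously. So for every $y'$ near $y$ there is
$p'\in W^u(y',r/2)$ with $X_tp'\in U_\mu$. Then
$X_{-t}\big(W^u(X_tp',\rho)\big)\subset W^u(y',r)$, and
Proposition~\ref{p.open} gives
$$m^u\big(\cB(\mu)\cap W^u(y',r)\big)\ge c_\mu/\max J_t.$$
Finitely many of these neighborhoods cover $M$. We thus obtain ergodic u-Gibbs
states $\mu_1,\dots,\mu_k$ and $\beta>0$ such that
$B=\cB(\mu_1)\cup\dots\cup\cB(\mu_k)$ satisfies
$$m^u(B\cap W^u(y,r))\ge\beta\qquad\mbox{for all }y\in M.$$

The set $Z=M\setminus B$ is saturated. Let $\Delta=D(y,\rho)$ be any admissible
ball of radius $\rho$, and put $\Delta'=W^u(y,r)$. By Lemma~\ref{l.leaf}, each
point of $\Delta$ is $\lambda^{-1}$-shadowed by a point of $\Delta'$. Item 2 of
Proposition~\ref{p.count} gives
$$0=m^u(B\cap Z\cap\Delta')\ge c_{1/\lambda}\,\beta\,m_D(Z\cap\Delta).$$
So $Z$ has volume zero in $\Delta$.

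Applying this to flat discs and using Fubini's theorem, we find that $B$ has
full Lebesgue measure in $M$. Applying it to unstable leaves and using
\eqref{e.gibbs}, we find that $\mu(B)=1$ for every u-Gibbs state $\mu$. If
$\mu$ is ergodic, then $\mu(\cB(\mu))=1$ as well, so $\cB(\mu)$ meets some
$\cB(\mu_i)$ and $\mu=\mu_i$. Hence $\mu_1,\dots,\mu_k$ are the only ergodic
u-Gibbs states. They are SRB measures by item 1.
\end{demo}

\end{document}
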